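\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introfilling}{Theorem~\ref{filling}}
\newtheorem*{intromain}{Theorem~\ref{main}}
\newtheorem*{introcor}{Corollary~\ref{consequences}}
\newtheorem*{introlerf}{Theorem~\ref{lerf}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\normal}[1]{\langle\langle #1 \rangle\rangle}
\newcommand{\immerses}{\looparrowright}
\newcommand{\X}{\widehat{X}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\tL}{\widetilde{\Lambda}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\free}{free}

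\begin{document}

\title{Local quasi-convexity of one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finitely generated subgroup of a one-relator group of primitivity rank two is quasi-convex relative to a single two-generator one-relator subgroup, the $w$-subgroup of Louder and Wilton. Together with a theorem of Linton for the other primitivity ranks, this reduces subgroup separability, the Howson property, subgroup distortion and the membership problem for all one-relator groups to the two-generator case. The proof rests on a linear isoperimetric inequality for discs and annuli which holds, with a single constant, in the quotient of a coned-off Cayley complex by any subgroup.
\end{abstract}

\maketitle

\section{Introduction}

The large-scale geometry of one-relator groups $G = F/\normal{w}$, where $F$ is a finitely generated free group, has been worked out over the last few years. It is governed by the \emph{primitivity rank} $\pi(w)$, the least rank of a subgroup of $F$ that contains $w$ as an imprimitive element \cite{LW22}. If $\pi(w)\neq 2$, then $G$ is hyperbolic \cite{Newman,LinH}. Linton reduced Gersten's conjecture, that one-relator groups without Baumslag--Solitar subgroups are hyperbolic, to two families of two-generator groups \cite{Lin}. The conjecture was proved in \cite{OA}, and Kharlampovich and Miasnikov have since found the smallest relatively hyperbolic structure on every torsion-free one-relator group \cite{KM}.

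Less is known about how subgroups sit inside $G$. Finitely generated subgroups are finitely presented \cite{JL}. Magnus subgroups are quasi-convex when $G$ is hyperbolic \cite{Lin}, and relatively quasi-convex in general \cite{KM}. One would like to have such control over all finitely generated subgroups, as one does for geometrically finite Kleinian groups of infinite covolume. McCammond and Wise obtained it when $w$ is a high power \cite{MW}, and Linton proved that $G$ is locally quasi-convex whenever $\pi(w)\neq 2$ \cite{LinG}. His proof uses the fact that these groups are virtually free-by-cyclic. This route is closed when $\pi(w) = 2$, as $G$ then need not even be residually finite. In this article we treat this remaining case.

When $\pi(w) = 2$, there is a unique maximal rank two subgroup $J<F$ in which $w$ is imprimitive, and the two-generator one-relator group $W = J/\normal{w}$ embeds in $G$ \cite{LW22}. We call $W$ the \emph{$w$-subgroup} of $G$. Louder and Wilton conjectured that $G$ is hyperbolic relative to $W$, and this was proved in \cite[Theorem 4.1]{KM}.

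Our main tool concerns a triangle complex $\X$, obtained from the Cayley graph of $G$ by coning off the cosets of $W$; see Section \ref{coned_section}. It says that discs and annuli in $\X$ have linear area, even when length and area are both counted modulo an arbitrary subgroup. Chains have coefficients in $\Z/2$.

\begin{introfilling}
There is a constant $C$ with the following property. Let $K<G$ be any subgroup and let $k\in K$. For $i = 1, 2$, let $p_i$ be an edge path in $\X$ from a Cayley vertex $y_i$ to $ky_i$. If the edges of $p_1$ and $p_2$ lie in at most $n$ orbits of $K$, then $p_1 + p_2$ bounds a $2$-chain in $\langle k\rangle\backslash\X$ whose support projects to at most $Cn$ triangles of $K\backslash\X$.
\end{introfilling}

The case $K = 1$ gives a short new proof of the theorem of Kharlampovich and Miasnikov. The general case gives our main result.

\begin{intromain}
Let $G$ be a one-relator group with $\pi(w) = 2$ and let $W$ be its $w$-subgroup. A subgroup of $G$ is quasi-convex relative to $W$ if and only if it is generated by finitely many elements and finitely many subgroups of conjugates of $W$. In particular, every finitely generated subgroup of $G$ is relatively quasi-convex.
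\end{intromain}

No assumption is made on $W$. The theorem therefore confines all bad behaviour of finitely generated subgroups to the conjugates of $W$.

\begin{introcor}
Let $K<G$ be finitely generated. The non-trivial intersections of $K$ with conjugates of $W$ form finitely many $K$-conjugacy classes. Let $K_1, \ldots, K_r$ be representatives, conjugated into $W$. Then:
\begin{enumerate}
\item each $K_i$ is finitely generated,
\item $K$ is hyperbolic if and only if each $K_i$ is,
\item $K$ is undistorted in $G$ if and only if each $K_i$ is undistorted in $W$,
\item membership in $K<G$ is decidable if and only if membership in each $K_i<W$ is.
\end{enumerate}
Moreover, $G$ has the Howson property if and only if $W$ does.
\end{introcor}

Combining Theorem \ref{main} with one-relator towers and Dehn filling, we also obtain the following.

\begin{introlerf}
A one-relator group with $\pi(w) = 2$ is subgroup separable if and only if its $w$-subgroup is.
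\end{introlerf}

These results say nothing when $F$ has rank two, since then $W = G$, and we do not settle any of these questions for two-generator groups. In general $W$ cannot be replaced by smaller subgroups. For instance, $W$ may be the figure-eight knot group, whose fibre subgroup is not relatively quasi-convex for any proper peripheral structure.

The proof of Theorem \ref{filling} starts from two ideas of Louder and Wilton: their dependence theorem \cite{LW22}, and their use of finitely many linear gluing equations to make a curvature inequality uniform \cite{LW24}. The idea of deducing local quasi-convexity from negative curvature of immersed complexes goes back to Wise \cite{Wise04} and, in a relative setting, to Mart\'inez-Pedroza and Wise \cite{MPW13}. Here the curvature is not negative, since it vanishes on $W$. We show in Section \ref{branched_section} that it still controls the number of edges at which a complex fails to lie over $W$. In Section \ref{coned_section} we cap off long paths in cosets of $W$ by branched covers, at no cost in curvature. Theorem \ref{main} is proved in Section \ref{qc_section} and Theorem \ref{lerf} in Section \ref{lerf_section}.

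\section{Preliminaries}

\subsection{Graphs and free groups}

The edges of a graph are oriented, and morphisms send edges to edges, preserving orientations. We use two constructions from \cite{Stallings}. By \emph{folding}, a morphism from a finite connected graph factors as a $\pi_1$-surjection followed by an immersion. By \emph{completion}, an immersion of finite connected graphs $\Gamma\immerses\Delta$ extends to a connected finite cover of $\Delta$ that contains $\Gamma$.

For the rest of the article, $w\in F$ is cyclically reduced and $\pi(w) = 2$. In particular, $w$ is not a proper power, $G$ is torsion-free and, by the Freiheitssatz, no generator is trivial in $G$. The subgroup $J$ has rank two, and every subgroup of $F$ properly containing it has rank at least three.

Let $\Omega$ be the rose with $\pi_1(\Omega) = F$ and let $S\immerses\Omega$ be the based circle spelling $w$. Let $\Lambda$ be the core of the cover of $\Omega$ corresponding to $J$ and let $\lambda\colon S\immerses\Lambda$ be the lift of $S$. Then $\chi(\Lambda) = -1$.

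\begin{lemma}
\label{twice}
Every edge of $\Lambda$ has at least two preimages in $S$.
\end{lemma}

\begin{proof}
If an edge had one preimage, $w$ would be primitive in $J$. If it had none, $w$ would lie in a cyclic free factor of $J$, and so would be primitive or a proper power.
\end{proof}

If $\Gamma\to\Omega$ is a morphism and $x$ is the vertex or an edge of $\Omega$, we write $\Gamma_x$ for the set of cells of $\Gamma$ over $x$. As $w$ is not a proper power, $S\immerses\Omega$ has a \emph{stacking} \cite{LW17}. This means the following.

\begin{lemma}[Louder--Wilton]
\label{stacking}
There are total orders on the sets $S_x$ such that, for each edge $e$ of $\Omega$, the maps sending an edge in $S_e$ to its initial vertex and to its terminal vertex are both strictly increasing.
\end{lemma}

\subsection{Relative quasi-convexity}

A graph is \emph{fine} if each edge lies in finitely many embedded circuits of each length. A group $G$ is \emph{hyperbolic relative to} an infinite subgroup $W$ if it acts on a connected fine hyperbolic graph with finitely many orbits of edges and finite edge stabilisers, so that the infinite vertex stabilisers are the conjugates of $W$ \cite{Bowditch}. Two distinct vertices then have finite common stabiliser. Subgroups of conjugates of $W$ are called \emph{parabolic}.

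A subgroup $K$ is \emph{relatively quasi-convex} if it acts with finitely many orbits of edges on a non-empty connected quasi-isometrically embedded subgraph. By \cite[Theorem 1.7]{MPW11}, this agrees with the other usual definitions. Multiple edges are harmless here, as one may subdivide.

The following is proved in \cite[Sections 9 and 10]{Hruska}.

\begin{theorem}[Hruska]
\label{hruska}
Let $G$ be finitely generated and hyperbolic relative to $W$, and let $K, K'<G$ be relatively quasi-convex.
\begin{enumerate}
\item The infinite groups $K\cap gWg^{-1}$ form finitely many $K$-conjugacy classes, and $K$ is hyperbolic relative to a set of representatives.
\item $K\cap K'$ is relatively quasi-convex.
\item Suppose that $K$ is finitely generated, and let $f$ be the maximum of the identity function and the distortion functions of these representatives in the corresponding conjugates of $W$. Up to the usual equivalence, the distortion of $K$ in $G$ lies between $f$ and its superadditive closure.
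\end{enumerate}
\end{theorem}

\section{Branched complexes}
\label{branched_section}

In this section we study $2$-complexes whose cells are attached along powers of $w$. It will be important that they need not be connected and that their $1$-skeleta need not immerse in $\Omega$.

\begin{definition}
A \emph{branched complex} $Y = (\Gamma, P)$ is a commutative square of finite graphs
\[
\begin{tikzcd}
P \arrow[r] \arrow[d] & \Gamma \arrow[d]\\
S \arrow[r] & \Omega
\end{tikzcd}
\]
in which $P\to S$ is a covering map, $P\to\Gamma$ is surjective, and no two edges of $P$ have the same image in both $\Gamma$ and $S$. Its \emph{curvature} is
\[
\kappa(Y) = \chi(\Gamma) + \deg(P\to S).
\]
The \emph{type} of an edge of $\Gamma$ is the set of images in $S$ of its preimages in $P$. A type is \emph{free} if it has one element, and is \emph{singular} if its image under $\lambda$ contains at least two edges. We denote by $\free(Y)$ and $\sing(Y)$ the numbers of edges of free and of singular type.
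\end{definition}

By Lemma \ref{twice}, $Q = (\Lambda, S)$ is a branched complex with $\kappa(Q) = \free(Q) = \sing(Q) = 0$.

\subsection{Complexes of curvature zero}

The \emph{pushout} of $Y$ is the graph $U$ obtained from $\Gamma\sqcup S$ by identifying the two images of each cell of $P$. It is a quotient of $S$, hence connected, and it maps to $\Omega$. The next result is a form of the dependence theorem of \cite{LW22}. We include their argument, since we need it for disconnected graphs.

\begin{proposition}
\label{dependence}
If $Y$ is a non-empty branched complex with no free edges and with pushout $U$, then $\kappa(Y)\leq\chi(U) + 1$.
\end{proposition}

\begin{proof}
Let $d = \deg(P\to S)$. For each cell $x$ of $\Omega$, let $B_x$ be the bipartite graph with vertex set $\Gamma_x\sqcup S_x$ and edge set $P_x$. Its components correspond to the cells of $U$ over $x$. Let $v$ be the vertex of $\Omega$ and let $e$ range over its edges. As $\chi(S) = \chi(P) = 0$, we have $\chi(B_v) - \sum_e\chi(B_e) = \chi(\Gamma)$. Hence
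\[
\chi(U) - \chi(\Gamma) = b_1(B_v) - \sum_e b_1(B_e).
\]

Fix a stacking. For $s\in S_x$, delete from $B_x$ all vertices $s'\in S_x$ with $s'\geq s$, and let $c(s)$ be the number of components of the remaining graph that contain a neighbour of $s$. Each $s$ has valence $d$. Adding the vertices of $S_x$ in increasing order therefore gives $b_1(B_x) = \sum_{s\in S_x}(d - c(s))$. Since $S$ has as many edges as vertices,
\[
\chi(U) - \chi(\Gamma) = \sum_{s\in E(S)}c(s) - \sum_{s\in V(S)}c(s).
\]
The two endpoint maps $B_e\to B_v$ preserve the orders, and send the $d$ edges at a point of $S_e$ bijectively to those at its image. So $c(s')\leq c(s)$ whenever $s'$ is an endpoint of an edge $s$ of $S$. Listing the edges $s_i$ of $S$ cyclically, we obtain
\begin{equation}
\label{variation}
\chi(U) - \chi(\Gamma)\geq\sum_i\bigl(c(s_i) - \min\{c(s_i), c(s_{i+1})\}\bigr)\geq\max_i c(s_i) - \min_i c(s_i).
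\end{equation}
The graphs $B_e$ have no multiple edges, so $c(s) = d$ when $s$ is least in $S_e$. All of this also applies to the reversed stacking. It thus suffices to find an edge $s$ with $c(s) = 1$ for one of the two stackings.

Let $B$ be a component of a non-empty $B_e$. Consider pairs $(m, A)$, where $m\in S_e\cap B$ and $A$ is a component of $B - m$, such that $m$ is either above or below all elements of $S_e\cap A$. Such pairs exist, as we may take $m$ greatest in $B$. Choose one with $A$ as small as possible. After reversing the stacking if necessary, $m$ is below $S_e\cap A$. This set is non-empty because there are no free edges. Let $s$ be its greatest element.

Let $A'$ be the subgraph spanned by $m$ and the vertices of $A - s$. A component of $A'$ not containing $m$ would be a component of $B - s$ which is smaller than $A$ and whose points of $S_e$ all lie below $s$. This contradicts the choice of $A$, so $A'$ is connected. It contains every neighbour of $s$, and its points of $S_e$ lie below $s$. Hence $c(s) = 1$, and (\ref{variation}) gives $\chi(U) - \chi(\Gamma)\geq d - 1$.
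\end{proof}

\begin{corollary}
\label{zero}
If $Y$ has no free edges, then $\kappa(Y)\leq 0$. If moreover $\kappa(Y) = 0$, then $Y$ has no singular edges.
\end{corollary}

\begin{proof}
Let $U$ be the pushout of the disjoint union $Y\sqcup Q$, based at the image of the basepoint of $S$. By Proposition \ref{dependence},
\[
\kappa(Y) = \kappa(Y\sqcup Q)\leq\chi(U) + 1.
\]
Since $\Lambda\to\Omega$ factors through $U$, the image $J'$ of $\pi_1(U)$ in $F$ contains $J$. So $\chi(U)\leq -1$ and $\kappa(Y)\leq 0$.

If $\kappa(Y) = 0$, then $J'$ has rank two and so $J' = J$. Therefore $U\to\Omega$ lifts to the cover corresponding to $J$. By uniqueness of lifts, $\lambda$ factors through $U$. The edges of $S$ in the type of an edge of $Y$ are all identified in $U$, and so also in $\Lambda$.
\end{proof}

\subsection{A uniform inequality}

We use Gordan's lemma: the non-negative integer solutions of a finite system of homogeneous integer linear equations form a finitely generated monoid.

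\begin{theorem}
\label{uniform}
There are constants $\epsilon, C_0>0$ such that every branched complex $Y$ satisfies
\[
\kappa(Y) + \epsilon\sing(Y)\leq C_0\free(Y).
\]
\end{theorem}

\begin{proof}
There are finitely many possible types $t$, namely the non-empty subsets of the sets $S_e$. The \emph{census} of a vertex $y$ of $\Gamma$ is the vector $b$ whose entries $b(t, -)$ and $b(t, +)$ count the edges of type $t$ that begin and end at $y$ respectively. Let $s$ be a vertex of $S$ at which the two edge ends $(s', \alpha')$ and $(s'', \alpha'')$ meet, where $\alpha', \alpha''\in\{-, +\}$. Counting the vertices of $P$ that lie over both $s$ and $y$ gives
\begin{equation}
\label{balance}
\sum_{t\ni s'}b(t, \alpha') = \sum_{t\ni s''}b(t, \alpha'').
\end{equation}
Let $b_1, \ldots, b_m$ be non-zero generators for the monoid of non-negative integer vectors satisfying (\ref{balance}) for every $s$. Let $\mathcal{M}$ be the monoid of vectors $x\in\Z_{\geq 0}^m$ such that
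\[
\sum_i x_ib_i(t, -) = \sum_i x_ib_i(t, +)
\]
for every $t$, and call this common value $e_t(x)$. Define $\free(x)$ and $\sing(x)$ by summing $e_t(x)$ over the free and the singular types. Fixing an edge $s_0$ of $S$, define
\[
\kappa(x) = \sum_i x_i - \sum_t e_t(x) + \sum_{t\ni s_0}e_t(x).
\]
These three functions are linear.

Given $Y$, write the census of each vertex as a non-empty sum of the $b_i$, and let $x_i$ be the total number of times that $b_i$ is used. Then $x\in\mathcal{M}$, and we have $\free(x) = \free(Y)$, $\sing(x) = \sing(Y)$ and $\kappa(x)\geq\kappa(Y)$. So it is enough to prove the inequality on $\mathcal{M}$.

Conversely, every $x\in\mathcal{M}$ comes from a branched complex with exactly the same three invariants. Take $x_i$ vertices, each carrying edge ends as prescribed by $b_i$. For each $t$, match the initial ends of type $t$ with the terminal ones. This gives a graph $\Gamma\to\Omega$. The edges of $P$ are the pairs $(f, s')$, where $f$ is an edge of $\Gamma$ and $s'$ lies in its type. For each vertex $y$ of $\Gamma$ and each vertex $s$ of $S$, equation (\ref{balance}) allows us to match the ends of these edges that lie over $y$ and $(s', \alpha')$ with those that lie over $y$ and $(s'', \alpha'')$. The matched pairs are the vertices of $P$, and $P\to S$ is a covering map.

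Corollary \ref{zero} now shows that each $x\in\mathcal{M}$ satisfies one of the following:
\[
\free(x)\geq 1, \qquad \kappa(x)\leq -1, \qquad \kappa(x) = \sing(x) = 0.
\]
Take a finite generating set for $\mathcal{M}$. Choose $\epsilon, C_0>0$ so that $\epsilon\sing(x)\leq 1$ and $\kappa(x) + 1\leq C_0$ for each generator $x$. In all three cases the inequality holds for the generator, and so it holds on $\mathcal{M}$ by linearity.
\end{proof}

\section{The coned-off complex}
\label{coned_section}

Let $\tO\to\Omega$ be the Cayley graph of $G$ and consider the fibre product $\tL = \tO\times_{\Omega}\Lambda$. The group $G$ acts freely on $\tL$ with quotient $\Lambda$. It permutes the components transitively, and their stabilisers are the conjugates of $W$.

Let $\X$ be obtained from $\tO$ by attaching a cone on each component of $\tL$ along the projection $\tL\to\tO$. Thus $\X$ consists of the \emph{Cayley} vertices and edges, a \emph{cone vertex} for each component of $\tL$, a \emph{spoke} for each vertex of $\tL$, and a triangle for each edge of $\tL$. There are finitely many $G$-orbits of cells, and $G$ acts freely away from the cone vertices. The number of triangles containing an edge is bounded in terms of $\Lambda$, both in $\X$ and in its quotient by any subgroup.

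From now on, chains and homology have coefficients in $\Z/2$. A $1$-chain $\phi$ in $\tL$ is the same thing as a $2$-chain in $\X$. The boundary of this $2$-chain is the sum of the image of $\phi$ in $\tO$ and the spokes corresponding to the $0$-chain $\partial\phi$. The same holds in every quotient.

\begin{theorem}
\label{filling}
There is a constant $C$ with the following property. Let $K<G$ be any subgroup and let $k\in K$. For $i = 1, 2$, let $p_i$ be an edge path in $\X$ from a Cayley vertex $y_i$ to $ky_i$. If the edges of $p_1$ and $p_2$ lie in at most $n$ orbits of $K$, then $p_1 + p_2$ bounds a $2$-chain in $\langle k\rangle\backslash\X$ whose support projects to at most $Cn$ triangles of $K\backslash\X$.
\end{theorem}

\begin{proof}
Each visit of $p_i$ to a cone vertex uses two spokes, and these correspond to vertices in one component of $\tL$. Choose a path in $\tL$ between them and call it a \emph{detour}. Replacing each visit by the image of its detour turns $p_i$ into a path $p_i'$ in $\tO$. Choose also a non-constant path $u$ in $\tO$ from $y_1$ to $y_2$. We have no control over the lengths of the detours or of $u$, so our estimates must not depend on them.

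\smallskip
\noindent\textbf{Step 1: a finite complex carrying the homotopy.}
Let $\Theta$ be the image of $p_1\cup p_2$ in $K\backslash\X$. It has at most $n$ edges and at most $n$ cone vertices. For each cone vertex $c$ of $\Theta$, choose a finite connected subgraph $\Theta_c$ of the corresponding component of $K\backslash\tL$, containing the images of all detours that lie over this component.

We modify $\Theta$ as follows. Replace each $c$ by a copy of $\Theta_c$, attaching each spoke at $c$ to the vertex of $\Theta_c$ that it corresponds to. The spokes now form a forest; collapse them. Finally, add a new arc from $y_1$ to $y_2$ which is a copy of $u$. The result is a finite connected graph $\Theta'$ with a morphism to $K\backslash\tO$, in which $p_1'$ and $p_2'$ define loops. The space $H_1(\Theta')$ is spanned by the images of the $H_1(\Theta_c)$ and at most $n + 1$ other classes.

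The loop $p_1'u(p_2')^{-1}u^{-1}$ lifts to a loop in $\tO$. So the element of $F$ that it spells is a product of conjugates $fw^{\pm1}f^{-1}$. For each factor, attach to $\Theta'$ at $y_1$ an arc spelling $f$ and ending in a copy of $S$. Fold the resulting graph, and attach a $2$-cell along each lift of $S\to\Omega$ to the folded graph. We obtain a finite connected $2$-complex $Z$ such that:
\begin{enumerate}
\item $\Theta'\to K\backslash\tO$ factors through an immersion $Z^{(1)}\immerses K\backslash\tO$,
\item $\pi_1(\Theta')\to\pi_1(Z)$ is surjective,
\item $p_1'$ is homotopic to $up_2'u^{-1}$ in $Z$, relative to $y_1$.
\end{enumerate}
The last point holds because $\pi_1(Z^{(1)})\to F$ is injective. Call the images in $Z$ of the Cayley edges of $\Theta$ \emph{protected}. There are at most $n$ protected edges.

Using $\lambda$, the attaching map of each $2$-cell of $Z$ lifts to $Z^{(1)}\times_{\Omega}\Lambda$. Let $E$ be this fibre product with $2$-cells attached along these lifts. The projection $\rho\colon E\to Z$ is a bijection on $2$-cells. Each $\Theta_c$ maps to both $Z^{(1)}$ and $\Lambda$, and hence to $E$. Let $E_1, \ldots, E_q$ be the components of $E$ that contain the image of some $\Theta_c$, and call them \emph{marked}. Then $q\leq n$, and
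\[
b_1(Z)\leq n + 1 + \sum_{i=1}^q b_1(E_i), \qquad b_2(Z)\geq\sum_{i=1}^q b_2(E_i),
\]
where the second inequality holds because $\rho$ is injective on $2$-chains. Therefore
\begin{equation}
\label{relative_euler}
\chi(Z) - \sum_{i=1}^q\chi(E_i)\geq 1 - q - (n + 1)\geq -2n.
\end{equation}

\smallskip
\noindent\textbf{Step 2: capping the marked components.}
Complete each immersion $E_i^{(1)}\immerses\Lambda$ to a connected cover $\Lambda_i\to\Lambda$ of finite degree $d_i$, and let $P_i = \Lambda_i\times_{\Lambda}S$. Let $\Gamma$ be the connected graph obtained by attaching each $\Lambda_i$ to $Z^{(1)}$ along $\rho\colon E_i^{(1)}\to Z^{(1)}$. Let $P$ be the disjoint union of the $P_i$ and of one copy of $S$ for each $2$-cell of $E$ outside the marked components. There are natural maps $P\to\Gamma$ and $P\to S$.

We claim that an edge of $P$ is determined by its images $e$ in $\Gamma$ and $s$ in $S$. This is clear if $e$ is not in $Z$. If $e$ is in $Z$, then $(e, \lambda(s))$ is an edge of $E$. When it lies in a marked component $E_i$, the only edge of $P$ over $e$ and $s$ is the edge $((e, \lambda(s)), s)$ of $P_i$. Otherwise, such an edge lies on a lift of $S$ to $Z^{(1)}$ sending $s$ to $e$. There is at most one such lift, as $Z^{(1)}$ immerses in $\Omega$. This proves the claim.

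Since $\chi(\Lambda_i) = -d_i$ and $P_i\to S$ has degree $d_i$, inequality (\ref{relative_euler}) gives
\begin{equation}
\label{capped}
\chi(\Gamma) + \deg(P\to S) = \chi(Z) - \sum_{i=1}^q\chi(E_i)\geq -2n.
\end{equation}

As long as some unprotected edge of $\Gamma$ has exactly one preimage in $P$, delete this edge together with the component of $P$ containing its preimage. By Lemma \ref{twice}, each edge in the image of $\Lambda_i$ has at least two preimages in $P_i$. So no component of any $P_i$ is ever deleted, and each deleted circle has degree one over $S$. Hence the left side of (\ref{capped}) does not change. The graph also stays connected, since the deleted circle crosses the deleted edge only once.

When this process stops, replace $\Gamma$ by the image of $P$. This yields a branched complex $Y$ whose free edges are all protected. A non-empty subgraph of a connected graph has at least the Euler characteristic of the whole graph, and the empty complex has curvature zero. Thus $\kappa(Y)\geq -2n$, and Theorem \ref{uniform} gives
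\begin{equation}
\label{few_singular}
\sing(Y)\leq (C_0 + 2)n/\epsilon.
\end{equation}

\smallskip
\noindent\textbf{Step 3: the chain.}
Let $Z'\to Z$ be the cover corresponding to the cyclic subgroup generated by $p_1'$, and let $\rho\colon E'\to Z'$ be the pullback of $E\to Z$. The map from the $1$-skeleton of $Z'$ to $K\backslash\tO$ lifts to $\langle k\rangle\backslash\tO$. So the $1$-skeleton of $E'$ maps to $\langle k\rangle\backslash\tL$.

By property (3), $p_1'$ and $p_2'$ lift to freely homotopic loops in $Z'$, based at the two ends of a lift of $u$. Let $a$ be a $2$-chain bounded by their sum, and regard it as a $2$-chain in $E'$. Along these loops the detours lift to $E'$, and we let $b$ be the sum of these lifts. Put
\[
\phi' = b + \partial a\in C_1(E').
\]
Then $\partial\phi' = \partial b$, and $\rho(\phi')$ is the sum of the lifts of the Cayley edges of $p_1$ and $p_2$. It follows that the image of $\phi'$ in $\langle k\rangle\backslash\tL$ is a $2$-chain $\phi$ in $\langle k\rangle\backslash\X$ with boundary $p_1 + p_2$. It also follows that $\rho(\phi')$ is supported over the protected edges.

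Let $a'$ be the part of $a$ that lies over the unmarked components. Then $\phi' = b' + \partial a'$, where $b'$ is supported over the marked components. We claim that no circle corresponding to a $2$-cell under the support of $a'$ was deleted in Step 2. Otherwise, consider the first such circle to be deleted, and the unprotected edge $e$ deleted with it. Choose a $2$-cell of $a'$ over this circle and let $e'$ be the edge of $Z'$ over $e$ in its boundary. At the time of deletion $e$ had just one preimage. So $e$ is not in the image of a marked component, and the boundaries of the $2$-cells of $a'$ cross $e'$ exactly once in total. Hence $e'$ lies in the support of $\rho(\phi')$. This is a contradiction, as $e$ is unprotected.

Now let $(e', \ell)$ be an edge in the support of $\phi'$, where $e'$ is an edge of $Z'$ and $\ell$ is an edge of $\Lambda$. Suppose that the image $e$ of $e'$ in $Z$ is unprotected. As $\rho(\phi')$ vanishes on $e'$, the support of $\phi'$ contains a second edge $(e', \ell')$ with $\ell'\neq\ell$. By the claim, each of $(e, \ell)$ and $(e, \ell')$ lies in a marked component or on a $2$-cell whose circle survives in $Y$. So $e$ is an edge of $Y$, and its type contains edges over both $\ell$ and $\ell'$. That is, $e$ is singular.

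The support of $\phi'$ therefore projects to at most $N(n + \sing(Y))$ edges of $E$, where $N$ is the number of edges of $\Lambda$. The map from the $1$-skeleton of $E'$ to $K\backslash\tL$ factors through that of $E$. So the same bound holds for the image of the support of $\phi$ in $K\backslash\X$, and the theorem follows from (\ref{few_singular}).
\end{proof}

Taking $k = 1$ and $p_2$ constant gives the version for discs.

\begin{corollary}
\label{discs}
If the edges of a closed path in $\X$ lie in at most $n$ orbits of a subgroup $K<G$, then the path bounds a $2$-chain in $\X$ whose triangles lie in at most $Cn$ orbits of $K$.
\end{corollary}

\section{Relative quasi-convexity}
\label{qc_section}

We give the $1$-skeleton of $\X$ the path metric $d$ in which all edges have length one. The support of a $2$-chain $\phi$ is divided into \emph{pieces} by the equivalence relation generated by sharing an edge. Every edge in the boundary of a piece lies in $\partial\phi$, and every edge of $\partial\phi$ lies in the boundary of a piece.

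\subsection{Hyperbolicity}

We begin with a homological version of Gromov's estimate for the area of a thick loop.

\begin{lemma}
\label{thick}
Let $\alpha$ be a geodesic with endpoints in a subgraph $L$, and let $x$ be a vertex of $\alpha$ at the greatest distance $D$ from $L$. There is a path $\alpha'$ of length at most $6D$, whose endpoints lie in $L$ and within $3D$ of $x$, with the following property. Let $\beta$ be a path such that $\alpha'\beta$ is closed and all vertices of $\beta$ are at distance at least $D$ from $x$. Then for each integer $0\leq R\leq D$, every $2$-chain bounded by $\alpha'\beta$ contains at least $R(R - 1)$ triangles whose vertices are all within $R$ of $x$.
\end{lemma}

\begin{proof}
Follow $\alpha$ in both directions from $x$ for distance $2D$, stopping early if we reach an endpoint. Extend this segment at each end by a shortest path to $L$, and call the result $\alpha'$. Apart from the interior of the segment of $\alpha$ of length $2D$ centred at $x$, all vertices of $\alpha'\beta$ are at distance at least $D$ from $x$.

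Let $\phi$ be a $2$-chain bounded by $\alpha'\beta$ and let $0\leq r<R$. Say that an edge is \emph{crossing} if its endpoints are at distances $r$ and $r + 1$ from $x$. Each triangle has zero or two crossing edges. The loop $\alpha'\beta$ has exactly two, and their inner endpoints are $2r$ apart. Every other crossing edge lies in an even number of triangles of $\phi$. So these two edges are joined by a sequence of distinct triangles of $\phi$ in which consecutive triangles share a crossing edge.

The inner endpoints of the two crossing edges of a triangle are equal or adjacent. Hence the sequence has at least $2r$ terms. Different values of $r$ give different triangles, and we sum over $r$.
\end{proof}

The second assertion of the next proposition is due to Kharlampovich and Miasnikov \cite{KM}. We need it for this particular graph, and a direct proof is now short.

\begin{proposition}
\label{hyperbolic}
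The $1$-skeleton of $\X$ is fine and hyperbolic. In particular, $G$ is hyperbolic relative to $W$.
\end{proposition}

\begin{proof}
By Corollary \ref{discs} with $K = 1$, an embedded circuit of length $n$ bounds a chain of at most $Cn$ triangles. It contains no smaller non-zero cycle, so it bounds a single piece. Only finitely many pieces of this size contain a given edge. Thus the graph is fine.

Consider a geodesic triangle whose corners $a, b, c$ are vertices. Let $D$ be the greatest distance from a vertex on one side to the union of the other two sides. Suppose that $D>0$ and that it is attained at $x\in[a, b]$. Apply Lemma \ref{thick} with $L = [a, c]\cup[b, c]$ and let $p, q$ be the endpoints of $\alpha'$, so that $d(p, q)\leq 6D$. We claim that $p$ and $q$ are joined by a path of length at most $28D$ that stays at distance at least $D$ from $x$.

This is clear if they lie on the same side, so assume that $p\in[a, c]$ and $q\in[b, c]$. If $d(p, c)\leq 10D$, we go through $c$. Otherwise, let $z\in[p, c]$ be at distance $10D$ from $p$. Suppose that $z$ is within $D$ of a vertex $v\in[a, b]$. Then $d(a, v)\geq d(a, x) + 6D$ and $d(z, c)\leq d(x, c) - 7D$, and hence
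\[
d(b, c)\leq d(b, v) + D + d(z, c)\leq d(b, x) + d(x, c) - 12D.
\]
This is impossible, as $[b, c]$ passes within $3D$ of $x$. So $z$ is within $D$ of a vertex $z'\in[b, c]$. Since $d(z, x)\geq 7D$, the path from $p$ through $z$ and $z'$ to $q$ is as claimed.

Lemma \ref{thick} and Corollary \ref{discs} now give $D(D - 1)\leq 34CD$. Hence geodesic triangles are uniformly slim.
\end{proof}

\subsection{Convex hulls}

Fix a subgroup $K<G$ and a connected $K$-invariant subgraph $L\subset\X$ with $n\geq 1$ orbits of edges. Note that $L$ contains a Cayley vertex. We first use annuli to show that far from $L$, every non-trivial element of $K$ has large displacement.

\begin{lemma}
\label{displacement}
Let $C_1 = 3C + 1$. If $y$ is a Cayley vertex and $1\neq k\in K$, then
\[
d(y, L)\leq C_1\bigl(d(y, ky) + n\bigr).
\]
\end{lemma}

\begin{proof}
Let $p_1$ be a geodesic from $y$ to $ky$, and let $p_2$ be a path in $L$ from a Cayley vertex to its translate by $k$. Put $n' = d(y, ky) + n$. Let $\phi$ be the chain given by Theorem \ref{filling}, and let $A\subset\langle k\rangle\backslash\X$ be the union of the closed triangles of $\phi$ and the loops $p_1$ and $p_2$.

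We claim that the two loops lie in the same component of $A$. By Proposition \ref{hyperbolic} and the fact that $G$ is torsion-free, at most one vertex of $\X$ is fixed by a non-trivial element of $\langle k\rangle$. So if the claim fails, some $p_i$ lies in a component $A_i$ that contains neither the other loop nor the image of such a vertex. The preimage of $A_i$ in $\X$ is then a cover on which $\langle k\rangle\cong\Z$ acts freely. Its monodromy, reduced modulo two, is a homomorphism $H_1(A_i)\to\Z/2$ which is non-zero on $p_i$. But $p_i$ bounds the part of $\phi$ that lies in $A_i$. This contradiction proves the claim.

The image of this component in $K\backslash\X$ is connected and has at most $3Cn' + n'$ edges. It contains the image of $y$ and meets $K\backslash L$. The lemma follows by lifting a path.
\end{proof}

\begin{proposition}
\label{hull}
The union of $L$ and all geodesics between its vertices has finitely many $K$-orbits of edges. Their number is bounded in terms of $n$ and $w$ only.
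\end{proposition}

\begin{proof}
Let $\alpha$ be a geodesic between vertices of $L$, and let $x$, $D$ and $\alpha'$ be as in Lemma \ref{thick}. We first bound $D$, and may assume that $D>C_1n$. Let $R\geq 0$ be the largest integer such that
\[
(2C_1 + 1)R + C_1n<D.
\]
Close up $\alpha'$ with a path in $L$. The edges of this loop lie in at most $6D + n$ orbits of $K$. By Corollary \ref{discs}, it bounds a chain whose triangles lie in at most $C(6D + n)$ orbits. By Lemma \ref{thick}, at least $R(R - 1)$ of these triangles are within $R$ of $x$.

No two of the latter are in the same orbit. Otherwise there would be a Cayley vertex $y$ and some $1\neq k\in K$ with both $y$ and $ky$ within $R$ of $x$. Lemma \ref{displacement} would then give $D - R\leq C_1(2R + n)$, contrary to the choice of $R$. Thus
\[
R(R - 1)\leq C(6D + n), \qquad R\geq\frac{D - C_1n}{2C_1 + 1} - 1.
\]
It follows that $D\leq D_0$ for an integer $D_0$ depending only on $n$ and $w$.

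As $\X$ is not locally finite, a further argument is needed. Let $e$ be an edge of $\alpha$ that is not in $L$. Follow $\alpha$ for distance $D_0 + 1$ beyond each end of $e$, stopping early if we reach an endpoint, and then take a shortest path to $L$. This gives a path $\gamma$ of length at most $4D_0 + 3$. Since $\alpha$ is a geodesic and the added paths have length at most $D_0$, the parts of $\gamma$ on the two sides of $e$ are disjoint. So no cycle supported in $\gamma$ contains $e$.

Close up $\gamma$ with a path in $L$ and fill the resulting loop using Corollary \ref{discs}. The edge $e$ occurs once in this loop, so it lies in the boundary of some piece. This boundary is a cycle, and hence also contains an edge of $L$. In $K\backslash\X$, the image of $e$ is therefore joined to an edge of $K\backslash L$ by a sequence of at most $C(4D_0 + 3 + n)$ triangles, each sharing an edge with the next. The graph $K\backslash L$ has $n$ edges, and every edge lies in a bounded number of triangles. This bounds the number of possible images of $e$.
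\end{proof}

\subsection{Finitely generated subgroups}

We can now prove our main result.

\begin{theorem}
\label{main}
Let $G$ be a one-relator group with $\pi(w) = 2$ and let $W$ be its $w$-subgroup. A subgroup of $G$ is quasi-convex relative to $W$ if and only if it is generated by finitely many elements and finitely many subgroups of conjugates of $W$. In particular, every finitely generated subgroup of $G$ is relatively quasi-convex.
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{hruska}(1). For the converse, suppose that $K$ is generated by elements $k_1, \ldots, k_r$ and by subgroups fixing cone vertices $c_1, \ldots, c_s$. Choose a Cayley vertex $y$, and a finite connected subgraph with at least one edge that contains $y$, each $k_iy$ and each $c_j$. The union $L$ of its $K$-translates is connected and has finitely many $K$-orbits of edges.

Let $L'$ be the union of $L$ and all geodesics between its vertices. By Proposition \ref{hull}, $L'$ is a connected $K$-invariant subgraph with a finite number $N$ of orbits of edges. Each vertex of $L'$ is joined to $L$ by a path in $L'$ of length at most $N$. Two vertices of $L$ have the same distance in $L'$ as in $\X$. So distances in $L'$ exceed those in $\X$ by at most $4N$, and $K$ is relatively quasi-convex.
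\end{proof}

Recall that a group has the \emph{Howson property} if the intersection of any two finitely generated subgroups is finitely generated.

\begin{corollary}
\label{consequences}
Let $K<G$ be finitely generated. The non-trivial intersections of $K$ with conjugates of $W$ form finitely many $K$-conjugacy classes. Let $K_1, \ldots, K_r$ be representatives, conjugated into $W$. Then:
\begin{enumerate}
\item each $K_i$ is finitely generated,
\item $K$ is hyperbolic if and only if each $K_i$ is,
\item $K$ is undistorted in $G$ if and only if each $K_i$ is undistorted in $W$,
\item membership in $K<G$ is decidable if and only if membership in each $K_i<W$ is.
\end{enumerate}
Moreover, $G$ has the Howson property if and only if $W$ does.
\end{corollary}

\begin{proof}
By Theorems \ref{main} and \ref{hruska}(1), there are finitely many classes and $K$ is hyperbolic relative to them. Peripheral subgroups of a finitely generated relatively hyperbolic group are finitely generated and undistorted, and a group that is hyperbolic relative to hyperbolic subgroups is hyperbolic \cite{Osin06}. This gives (1) and (2).

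Item (3) follows from Theorem \ref{hruska}(3). So does (4). Indeed, $G$ and $W$ have solvable word problem by Magnus's theorem. In such a group, membership in a finitely generated subgroup is decidable exactly when its distortion has a computable upper bound \cite{Farb}.

The Howson property passes to subgroups. Conversely, suppose that $W$ has it, and let $K, K'<G$ be finitely generated. By Theorem \ref{hruska}, $K\cap K'$ is generated by finitely many elements and finitely many groups of the form
\[
(K\cap gWg^{-1})\cap(K'\cap gWg^{-1}).
\]
These are finitely generated by (1) and the assumption on $W$.
\end{proof}

\section{Subgroup separability}
\label{lerf_section}

A group is \emph{subgroup separable} if each finitely generated subgroup is an intersection of finite index subgroups. Below, virtually special means virtually compact special.

\subsection{Dehn fillings and hierarchies}

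We collect the known results that we need.

\begin{enumerate}
\item[(a)] Let $H$ be hyperbolic relative to $D_0, \ldots, D_r$, and let $N_i\lhd D_i$ avoid a certain finite set of non-trivial elements. Let $M$ be the normal closure of the $N_i$. Then $M\cap D_i = N_i$, and $H/M$ is hyperbolic relative to the $D_i/N_i$ \cite{Osin07}. Moreover, $M$ is a free product of conjugates of the $N_i$, and every $H$-conjugate of an $N_i$ is conjugate in $M$ to a factor \cite{Sun}.

\item[(b)] Let $G$ be hyperbolic relative to a subgroup separable group $W$. Let $K_1, \ldots, K_m$ be finitely generated relatively quasi-convex subgroups and let $\Sigma\subset G - K_1$ be finite. There is a finite index subgroup $W_0<W$ such that the following hold for every finite index $N\lhd W$ contained in $W_0$. The group $G/\normal{N}$ is hyperbolic. The image of each $K_i$ is quasi-convex, and $K_i\cap\normal{N}$ is generated by parabolic subgroups. The images of $\Sigma$ and $K_1$ are disjoint. This is proved in \cite[Section 4]{GM} for sufficiently long and wide fillings. Such a $W_0$ exists because the maximal parabolic subgroups of the $K_i$ are finitely generated, hence separable in the relevant conjugates of $W$.

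\item[(c)] A hyperbolic group that splits as a finite graph of virtually special groups with quasi-convex edge groups is virtually special \cite{Wise21}. In a virtually special hyperbolic group, quasi-convex subgroups are separable, and some torsion-free subgroup of finite index has a finite hierarchy of splittings ending in trivial groups \cite{HW}.

\item[(d)] Let $H$ be hyperbolic, virtually special and hyperbolic relative to $D_1, \ldots, D_r$. There are finite index subgroups $\dot{D}_i<D_i$ such that $H/\normal{N_1, \ldots, N_r}$ is hyperbolic and virtually special whenever each $N_i\lhd D_i$ has finite index and lies in $\dot{D}_i$ \cite{Wise21,AGM}.

\item[(e)] Let $K$ be finitely generated, and finitely presented relative to finitely many finitely generated subgroups. Suppose that $K$ acts on a tree $T$ in which these subgroups are elliptic. Then $K$ splits as a finite graph of finitely generated groups in which they remain elliptic, and whose vertex groups fix vertices of $T$. This is the relative form of Dunwoody's resolution; see \cite[Section 2]{GL}.
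\end{enumerate}

\begin{definition}
The subgroups of $G$ that \emph{have a parabolic hierarchy} form the smallest class of finitely generated subgroups that contains $K$ in each of the following cases:
\begin{enumerate}
\item $K$ is parabolic,
\item a finite index subgroup of $K$ is in the class,
\item $K$ splits as a finite graph of groups with finitely generated edge groups and with vertex groups in the class, so that all parabolic subgroups of $K$ are elliptic.
\end{enumerate}
\end{definition}

The next argument follows the strategy of \cite{AGM}. Theorem \ref{main} provides the quasi-convexity that it requires.

\begin{lemma}
\label{special_fillings}
Suppose that $W$ is subgroup separable and that $G$ has a parabolic hierarchy. There is a finite index subgroup $W_0<W$ such that $G/\normal{N}$ is hyperbolic and virtually special for every finite index $N\lhd W$ contained in $W_0$.
\end{lemma}

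\begin{proof}
A parabolic hierarchy involves finitely many finitely generated subgroups, edge groups included. By Theorem \ref{main}, we may apply (b) to all of them. We show, working up the hierarchy, that the image $\bar{K}$ of each of its terms $K$ is virtually special.

If $K$ is parabolic, then $\bar{K}$ is finite. The finite index case is immediate. Suppose that $K$ splits with Bass--Serre tree $T$. The kernel of $K\to\bar{K}$ is generated by parabolic subgroups, which are elliptic, so the quotient of $T$ by this kernel is a tree. The group $\bar{K}$ acts on this tree, and its stabilisers are the images of those of $T$. These images are quasi-convex, and so (c) applies.
\end{proof}

\subsection{One-relator towers}

By a theorem of Linton, there is a one-relator tower from the presentation complex of $G$ down to the complex $\Lambda\cup_{\lambda}D^2$; see \cite{LinH} and \cite[Section 4]{Lin}. It gives a chain
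\[
W = G_h<\ldots<G_1<G_0 = G,
\]
in which each $G_i$ is an HNN-extension of $G_{i+1}$ over a finitely generated group. Each $G_i$ is the quotient by $w$ of a finitely generated subgroup of $F$ containing $J$. So it is a one-relator group of primitivity rank two whose $w$-subgroup is $W$.

\begin{proposition}
\label{hierarchy}
If $W$ is subgroup separable, then $G$ has a parabolic hierarchy.
\end{proposition}

\begin{proof}
We use induction on $h$, the case $G = W$ being trivial. Put $H = G_1$. All parabolic subgroups of $G$ are elliptic in the HNN splitting with vertex group $H$. So it suffices to show that $H$ has a parabolic hierarchy as a subgroup of $G$. This is more than the inductive hypothesis, as a subgroup of $H$ may be parabolic in $G$ without being parabolic in $H$.

By Theorems \ref{main} and \ref{hruska}, $H$ is hyperbolic relative to representatives $D_0 = W, D_1, \ldots, D_r$ of its non-trivial intersections with $G$-conjugates of $W$. For $i\geq 1$, the group $D_i$ is finitely generated and meets each $H$-conjugate of $W$ trivially.

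By induction and Lemma \ref{special_fillings} applied to $H$, there is a finite index $N_0\lhd W$ such that $H/\normal{N_0}$ is hyperbolic and virtually special. As $W$ is residually finite, we may choose $N_0$ to avoid the finite set in (a) for the structure $D_0, \ldots, D_r$. Then $H/\normal{N_0}$ contains $D_1, \ldots, D_r$ and is hyperbolic relative to them. In particular, these groups are residually finite. By (d), we may choose finite index subgroups $N_i\lhd D_i$, again avoiding the finite set in (a), so that $H/M$ is hyperbolic and virtually special, where $M = \normal{N_0, \ldots, N_r}$.

By (c), $H/M$ has a torsion-free subgroup $V$ of finite index with a finite hierarchy ending in trivial groups. We claim that a finitely generated subgroup $K<H$ has a parabolic hierarchy if its image lies in a conjugate of a term of this hierarchy. Applying the claim to the preimage of $V$ will finish the proof. We prove it by working up the hierarchy of $V$.

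Suppose first that the image is trivial, so that $K<M$. By (a), $K$ acts on a tree with trivial edge stabilisers and parabolic vertex stabilisers, and all its parabolic subgroups are elliptic. As $K$ is finitely generated, this gives a parabolic hierarchy.

Otherwise, $K$ acts on the Bass--Serre tree of the relevant term. Parabolic subgroups of $K$ have finite image in a torsion-free group, so they act trivially. By Theorems \ref{main} and \ref{hruska}, $K$ is finitely presented relative to representatives of its maximal parabolic subgroups, and these are finitely generated. By (e), $K$ splits as a finite graph of finitely generated groups in which all parabolic subgroups are elliptic. The vertex groups map into conjugates of lower terms, and so they have parabolic hierarchies. This proves the claim.
\end{proof}

\begin{theorem}
\label{lerf}
A one-relator group with $\pi(w) = 2$ is subgroup separable if and only if its $w$-subgroup is.
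\end{theorem}

\begin{proof}
Subgroup separability passes to subgroups. Conversely, suppose that $W$ is subgroup separable, let $K<G$ be finitely generated and let $g\notin K$. By Theorem \ref{main}, $K$ is relatively quasi-convex. By (b), Lemma \ref{special_fillings} and Proposition \ref{hierarchy}, $G$ has a hyperbolic virtually special quotient in which the image of $K$ is quasi-convex and does not contain the image of $g$. By (c), a finite quotient separates them.
\end{proof}

\begin{example}
Let $u, v\in F$ freely generate a subgroup that lies in no larger subgroup of rank two. Let $r(x, y)$ be a non-trivial word that is not primitive, and suppose that $w = r(u, v)$ is not a proper power. Then $\pi(w) = 2$ and $W\cong\langle x, y\mid r\rangle$.

If $r = [x, y]$, then $G$ is subgroup separable and has the Howson property, and all its finitely generated subgroups are undistorted. If $r = yx^2y^{-1}x^{-3}$, then $G$ is not residually finite. Its finitely generated subgroups are nevertheless relatively quasi-convex, and those which meet each conjugate of $W$ trivially are hyperbolic and undistorted.
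\end{example}

\end{document}
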